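# A short proof that edge-maximal graphs on surfaces are nearly triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDiarmid and Wood proved that an edge-maximal embedding of a graph in a surface of Euler genus $g$ is $O(g)$ edges short of a triangulation. We prove this, with the optimal bound $3g$, by one short induction with no case analysis.

## 1. Introduction

Graphs are finite and simple. Surfaces are compact, connected and without boundary, and may be non-orientable. Embeddings need not be cellular.

An embedding of a graph in a surface $\Sigma$ is *edge-maximal* if no edge joining two non-adjacent vertices can be added to the drawing. A graph is *edge-maximal for* $\Sigma$ if it embeds in $\Sigma$ but no graph obtained by adding an edge does. Every embedding of such a graph in $\Sigma$ is edge-maximal. The class of graphs embeddable in $\Sigma$ is *$k$-impure* if any two of its edge-maximal members with the same number of vertices differ by at most $k$ in their numbers of edges.

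By Euler's formula, a graph with $n\ge3$ vertices embedded in a surface of Euler genus $g$ has at most $3n-6+3g$ edges, which is the number in a triangulation [9]. If it has $3n-6+3g-k$ edges, it is *$k$ edges short of a triangulation*. Kainen [7] asked how far short an edge-maximal graph can be.

**Theorem.** *Let $\Sigma$ be a surface of Euler genus $g$. A graph with $n\ge 3$ vertices and an edge-maximal embedding in $\Sigma$ has at least $3n-6$ edges, and so is at most $3g$ edges short of a triangulation. Consequently, the class of graphs embeddable in $\Sigma$ is $3g$-impure.*

The bound for embeddings is attained by any plane triangulation drawn in a disc of $\Sigma$.

### Previous results

McDiarmid and Wood [8] gave the first answer to Kainen's question. Their main theorem is the bound $O(g)$: explicitly $84g$, and $67g$ for orientable surfaces. Their proof builds copies of $K_5$ on the non-triangular faces and selects many copies with small overlaps. It then applies the additivity theorem for the Euler genus of graphs glued along two vertices.

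The best known result is due to Davies and Thomassen [4], who obtained the bound $3n-6$. They observed that it follows from a theorem of Skupień [10]: a connected graph with $n\geq 3$ vertices in which every neighbourhood has a Hamilton cycle has at least $3n-6$ edges. They report that Skupień's published proof is incomplete, and they complete and extend it. They also allow parallel edges and characterise the case of equality.

Their proof takes a minimal counterexample, deletes a vertex of degree at most $5$, and repairs the graph so that the neighbourhoods are again Hamiltonian. Each degree is treated separately, with subcases according to the edges among the neighbours.

Adamaszek, Adamaszek, Mnich and Schmidt [1] obtained the bound $3n-6$ for connected graphs whose neighbourhoods are $2$-connected, by proving a stronger combinatorial rigidity property. In the other direction, Davies and Pfender [3] constructed infinitely many edge-maximal graphs for the sphere with $h\ge2$ handles that are $\lfloor h/2\rfloor$ edges short of a triangulation.

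### What is new

The Theorem is known, and the contribution of this paper is its proof. We keep the graph fixed and use induction on a connected *set of vertices*, counting the edges that meet the set.

Because the graph never changes, no neighbourhood has to be repaired. This removes the case analysis of [4], which that approach needs even for the inequality alone. We use no vertex of small degree, no additivity of genus and no reduction to cellular embeddings. Euler's formula supplies only the standard upper bound quoted above.

The whole proof is in Section 2. We do not reprove the equality case or the multigraph extension from [4], which are not part of the McDiarmid–Wood theorem.

## 2. The proof

Let $G=(V,E)$ have $n\ge3$ vertices and an edge-maximal embedding in $\Sigma$. The embedding orders the neighbours of each vertex cyclically. We use just two properties of $G$, both also noted in [4, 8].

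**(P1)** *$G$ is connected.* Otherwise, since $\Sigma$ is connected, some face is incident with vertices of two different components, and we could join them across that face.

**(P2)** *Two distinct neighbours $x,y$ of a vertex $v$ that are consecutive around $v$ are adjacent.* Otherwise we could draw the edge $xy$ alongside the path $xvy$.

For $S\subseteq V$, let $e(S)$ be the number of edges with **at least one** end in $S$. Let $N(S)$ be the set of vertices outside $S$ that have a neighbour in $S$.

**Lemma.** *If $G[S]$ is connected and some vertex $v\in S$ has at least two neighbours outside $S$, then*
$$e(S)\ \ge\ 3|S|+|N(S)|-3 .$$

*Proof.* We use induction on $|S|$. Let $A=N(v)\setminus S$, so that $|A|\ge2$.

Let $C$ be the vertex set of any component of $G[S]-v$. Since $G[S]$ is connected, $v$ has a neighbour in $C$. Starting from this neighbour, go around $v$ in each of the two directions, and let $a$ and $b$ be the first vertices reached that are not in $C$.

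By (P2), both $a$ and $b$ lie in $N(C)$. The only vertex of $S$ in $N(C)$ is $v$, so $a,b\in A$. Moreover $a\ne b$, since otherwise $v$ would have only one neighbour outside $C$. Thus $N(C)$ contains three distinct vertices $v,a,b$ of $A\cup\{v\}$.

The vertex of $C$ visited just before $a$ has two neighbours outside $C$, namely $v$ and $a$. So the induction hypothesis applies to $C$, and gives
$$e(C)\ \ge\ 3|C|+|N(C)|-3\ \ge\ 3|C|+\bigl|N(C)\setminus(A\cup\{v\})\bigr| .$$

Now sum over the components $C$. An edge meeting $S$ either joins $v$ to $A$ or meets exactly one $C$. Every vertex of $N(S)\setminus A$ lies in $N(C)\setminus(A\cup\{v\})$ for at least one $C$. Therefore
$$e(S)\ =\ |A|+\sum_C e(C)\ \ge\ |A|+3(|S|-1)+|N(S)\setminus A|\ =\ 3|S|+|N(S)|-3 .$$
This includes the base case $S=\{v\}$, where the sum is empty. $\square$

*Proof of the Theorem.* By (P1), some vertex has degree at least $2$, so by (P2) there is a triangle $xyz$ in $G$. Put $S=V\setminus\{x,y\}$.

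By (P2), each of the sets $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ is spanned by a path, and both sets contain $z$. By (P1), every component of $G[S]$ meets one of these two sets. Hence $G[S]$ is connected. The Lemma, applied with $v=z$, gives
$$|E|\ =\ 1+e(S)\ \ge\ 1+3(n-2)+2-3\ =\ 3n-6 .$$

It follows that every edge-maximal graph for $\Sigma$ on $n\ge3$ vertices has between $3n-6$ and $3n-6+3g$ edges. For $n\le2$, the only edge-maximal graph is $K_n$. So the class of graphs embeddable in $\Sigma$ is $3g$-impure. $\square$

## 3. Remarks

These remarks are not needed for the proof.

**Where the inequality comes from.** A triangulated polygon with $s$ interior vertices and $p$ boundary vertices has exactly $3s+p-3$ interior edges. The Lemma says that $S$ meets at least as many edges as if it were the interior of a triangulated polygon with boundary $N(S)$. Counting one vertex at a time is in the spirit of the canonical orderings of de Fraysseix, Pach and Pollack [6], and of Barnette's proof of the lower bound theorem for polytopes [2].

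**Two-connected neighbourhoods suffice.** The same proof gives the edge bound of [1]. Replace (P2) by the assumption that every $G[N(v)]$ is $2$-connected.

In the Lemma, every edge of $G[N(v)]$ leaving the non-empty set $C\cap N(v)$ ends in $A$. These edges have at least two distinct ends $a,b\in A$. Otherwise, since $|A|\ge 2$, deleting at most one vertex would disconnect $G[N(v)]$. Any neighbour of $a$ in $C\cap N(v)$ has two neighbours outside $C$, so the induction proceeds as before.

In the final step, $G$ still contains a triangle $xyz$, and the sets $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ still induce connected graphs.

**Contraction and rigidity.** The same induction shows that $S$ can be shrunk to one vertex by contracting edges that each lie in at least two triangles at the time of contraction. Parallel edges are merged as they arise.

First shrink each component $C$ to one vertex. These operations do not interfere, because no edge joins two components. Then merge the resulting vertices into $v$ one at a time, with the corresponding $a$ and $b$ supplying the two triangles. Taking $S=V\setminus\{x,y\}$ reduces $G$ to $K_3$.

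Whiteley's vertex-splitting theorem [11] states that if an edge $uv$ of a graph $H$ lies in at least two triangles and $H/uv$ is generically rigid in $\mathbb R^3$, then so is $H$. Hence every connected graph with $2$-connected neighbourhoods is generically rigid in $\mathbb R^3$. For triangulated surfaces this is a theorem of Fogelsanger [5].
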